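\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Remark on Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
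\allowdisplaybreaks

\begin{document}

\title[Convergence of Mean Field Gibbs Measures]{Convergence of Singular Mean Field Gibbs Measures\\ without Uniqueness of Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mean field Gibbs measures with pair interaction converge along the full sequence of particle numbers, however many minimizers the free energy has and however degenerate they are. The state space is Polish and the potential may be discontinuous and singular. We assume only uniform square integrability and an exponential moment for the attractive part. We also show that the partition function is asymptotic to $cN^{\theta}(\log N)^k e^{-NF^*}$ with rational $\theta$. Square integrability is the exact threshold: convergence can fail under every weaker moment condition. As an application, we obtain the mean field limit of point vortices on an arbitrary closed surface without passing to subsequences.
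\end{abstract}

\maketitle

\section{Introduction}

The equilibrium theory of weakly interacting particles is concerned with Gibbs measures of the type
\begin{equation}\label{eq:intro}
P_N(dx)=\frac1{Z_N}\exp\Big(-\frac1N\sum_{i<j}W(x_i,x_j)\Big)\lambda^{\otimes N}(dx),
\end{equation}
where $\lambda$ is a probability measure and $W$ is a pair potential that includes the inverse temperature. Examples are spin systems on the complete graph, Coulomb gases and Onsager's point vortices \cite{Ons}. For large $N$, these systems are governed by the free energy
\[
F(\mu)=\Ent(\mu\,|\,\lambda)+\frac12\iint W\,d\mu\,d\mu .
\]

Let $\cM$ be the set of minimizers of $F$, and let $\Pi_N$ be the law of the empirical distribution under $P_N$. A theorem of Messer and Spohn \cite{MS} states that the sequence $(\Pi_N)$ is relatively compact and that its accumulation points belong to the set
\begin{equation}\label{eq:simplex}
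\big\{\Pi\colon \Pi(\cM)=1\big\}.
\end{equation}
Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP} and Kiessling \cite{Kie} extended it to logarithmic potentials. The theorem identifies the limit if $\cM$ is a point, or a single orbit of a compact symmetry group of the model. In general it leaves open whether there is a limit at all. Large deviations cannot decide this, because the relative weights of the minimizers depend on the terms of order one in $\log Z_N$. It is conceivable that different phases prevail for different particle numbers.

We answer the question in two parts. First, we prove that $\Pi_N$ converges whenever
\begin{equation}\label{eq:introcond}
\sup_x\int\Big(W(x,y)^2+e^{pW^-(x,y)/2}\Big)\lambda(dy)<\infty\quad\text{for some }p>1 .
\end{equation}
No assumption is made on $\cM$, and $W$ need not be continuous, positive definite or translation invariant. With $F^*:=\min F$, we further obtain
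\[
Z_N\sim c\,N^{\theta}(\log N)^k e^{-NF^*}
\]
for some $c>0$, a rational $\theta\ge0$ and an integer $k\ge 0$. The sequence $Z_Ne^{NF^*}$ is bounded exactly when all minimizers are nondegenerate.

Second, we show that the square in \eqref{eq:introcond} cannot be replaced by any nondecreasing function of order $o(t^2)$. Under each such weaker condition there is a potential, bounded from below, for which even the one-particle marginals do not converge.

Let us relate this to earlier work. For Curie--Weiss models, where the order parameter is scalar, Ellis, Newman and Rosen \cite{ENR} showed that the most degenerate minimizers share the mass. For regular interactions with nondegenerate minimizers, the limit is found by Laplace's method, see Bolthausen \cite{Bol1}, Ben Arous and Brunaud \cite{BB} and Ben Arous and Zeitouni \cite{BZ}. The closest results in the degenerate case are those of Bolthausen \cite{Bol2} and Liang \cite{Lia}, who treat smooth functionals of sums in a Banach space. The idea of reducing the degenerate directions to a finite dimensional integral is present in these papers. Their smoothness assumptions exclude singular potentials.

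For singular potentials, fluctuations and partition functions were studied by Bodineau and Guionnet \cite{BG} and, recently, by Duerinckx and Jabin \cite{DJ}, Wang and Zhao \cite{WZ} and Delgadino, Gvalani and Rosenzweig \cite{DGR}. The last three papers obtain Carleman--Fredholm determinant limits and exhibit square integrability as the relevant regime. Attractive logarithmic potentials are treated in \cite{Gro,DRG}. These works expand around one reference state. To our knowledge, convergence for an arbitrary set $\cM$ has not been established before, even for bounded measurable potentials.

Our proof conditions on the numbers of particles in the cells of one fixed finite partition. If the partition is fine enough, the conditioned system has no degenerate directions, and its free energy is a real analytic function of the cell masses, even though $W$ has no regularity. The main difficulty is to compute the conditional partition function up to a factor $1+o(1)$. The part of $W$ that the partition does not resolve is small in $L^2$, but it retains all singularities of $W$. We control it by a one-sided tail estimate for degenerate $U$-statistics, see Proposition~\ref{prop:tail}. What remains is a Laplace integral with analytic phase. The asymptotics of such integrals are a classical consequence of the resolution of singularities \cite{Ati,AGV}, which Watanabe \cite{Wat} has used for a similar purpose in Bayesian statistics.

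Section~\ref{sec:main} contains the setting and the main results, and Section~\ref{sec:vortex} applies them to point vortices. The convergence theorem is proved in Section~\ref{sec:proof}, and the counterexample is constructed in Section~\ref{sec:counter}. The appendix records what we need about Laplace integrals.

\begin{notation}
The letter $C$ stands for finite constants that never depend on $N$ and whose values may vary. For a kernel $R$ and (signed) measures $\mu,\nu$, we write $R\mu(x):=\int R(x,y)\mu(dy)$ and $R(\mu,\nu):=\int R\mu\,d\nu$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\lambda)$ or of $L^2(\lambda\otimes\lambda)$.
\end{notation}

\section{Convergence of Mean Field Gibbs Measures}\label{sec:main}

Let $E$ be a Polish space, and let $\cP(E)$ be the space of Borel probability measures on $E$ with the weak topology. We fix $\lambda\in\cP(E)$, a symmetric Borel function $W\colon E\times E\to\bR$ and a bounded Borel function $v\colon E\to\bR$. The function $v$ allows for a self-energy. It does not enter the free energy, but it may affect the limit.

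\begin{condition}\label{cond}
There are constants $p>1$ and $A\geq 1$ such that, for all $x\in E$,
\[
\int\Big(W(x,y)^2+e^{pW^-(x,y)/2}\Big)\lambda(dy)\le A,\qquad\text{where } W^-:=\max(-W,0).
\]
\end{condition}

\begin{remark}
Condition~\ref{cond} holds for every bounded Borel potential, and hence at every temperature. If $E=\bR^d$ and $\lambda$ has a bounded density, it also holds for the sum of a bounded potential and a repulsive Riesz potential $\beta|x-y|^{-s}$ with $\beta>0$ and $0<s<d/2$. This includes the Coulomb potential in dimension three. Here and below, singular potentials are set to zero where they are undefined. The condition does not cover Riesz potentials with $s\ge d/2$ or potentials that grow at infinity.
\end{remark}

For $x=(x_1,\dots,x_N)\in E^N$, set
\[
H_N(x):=\frac1N\sum_{i<j}W(x_i,x_j)+\frac1N\sum_{i}v(x_i),\qquad L_N(x):=\frac1N\sum_{i}\delta_{x_i},
\]
and define
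\[
Z_N:=\int e^{-H_N}d\lambda^{\otimes N},\qquad P_N:=Z_N^{-1}e^{-H_N}\lambda^{\otimes N},\qquad \Pi_N:=P_N\circ L_N^{-1}.
\]
We write $\Ent(\mu):=\Ent(\mu\,|\,\lambda)$ for the relative entropy. The free energy is
\[
F(\mu):=\Ent(\mu)+\tfrac12W(\mu,\mu)
\]
if $\Ent(\mu)<\infty$, and $F(\mu):=\infty$ otherwise. Let $F^*:=\inf F$ and $\cM:=\{F=F^*\}$. Lemma~\ref{lem:min} below shows that, under Condition~\ref{cond}, $F$ is well defined, $F^*$ is finite, $\cM$ is nonempty and all minimizers have bounded densities.

\begin{definition}
A minimizer $\mu\in\cM$ is called \emph{nondegenerate} if
\[
\cQ_\mu(\varphi):=\int\varphi^2d\mu+W(\varphi\mu,\varphi\mu)>0
\]
for all nonzero $\varphi\in L^2(\mu)$ with $\int\varphi\,d\mu=0$. Otherwise it is called \emph{degenerate}.
\end{definition}

We can now state our main result.

\begin{theorem}\label{theo:main}
Suppose that Condition~\ref{cond} holds.
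\begin{enumerate}
\item[\textup{(i)}] The sequence $(\Pi_N)_{N=1}^\infty$ converges in $\cP(\cP(E))$ to a measure $\Pi$ with $\Pi(\cM)=1$.
\item[\textup{(ii)}] There are a rational number $\theta\ge0$ and an integer $k\ge0$ such that
\[
\lim_{N\to\infty}\frac{Z_N\,e^{NF^*}}{N^\theta(\log N)^k}
\]
exists in $(0,\infty)$.
\item[\textup{(iii)}] If all minimizers are nondegenerate, then $\cM$ is finite, $\theta=k=0$ and $\Pi$ charges every point of $\cM$. Otherwise $\theta\ge1/4$ and $\Pi$ charges no nondegenerate minimizer.
\end{enumerate}
\end{theorem}

A representation of $\Pi$ is given in \eqref{eq:limit} below. The next theorem shows that the second moment in Condition~\ref{cond} is optimal.

\begin{theorem}\label{theo:counter}
Let $\psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\psi(t)/t^2\to0$ as $t\to\infty$. There are a compact metrizable space $E$, a measure $\lambda\in\cP(E)$ and a symmetric Borel function $W\ge-3$ with
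\[
\sup_{x\in E}\int\psi(|W(x,y)|)\,\lambda(dy)<\infty
\]
such that, for $v=0$, neither the one-particle marginals of $P_N$ nor the measures $\Pi_N$ converge.
\end{theorem}

\begin{remark}
(i) The choice $\psi(t)=t^2/\log(e+t)$ gives a single counterexample that satisfies the uniform $L^r$ bound for every $r<2$.

\smallskip\noindent
(ii) Theorem~\ref{theo:main} also applies to stochastic control. Let $\lambda$ be the Wiener measure on $E=C([0,T];\bR^d)$ and let $W$ be bounded. Consider, in the weak formulation, the problem of minimizing
\[
\bE\Big[\frac12\sum_{i=1}^N\int_0^T|\alpha^i_t|^2dt+H_N(X)\Big],\qquad dX^i_t=\alpha^i_t\,dt+dB^i_t,\quad X_0^i=0,
\]
with independent Brownian motions $B^i$. By F\"ollmer's entropy formula \cite{Foe}, the optimal law of $X$ is $P_N$. The general limit theory of Lacker \cite{Lac} describes the accumulation points of optimally controlled particle systems. For the present class of problems, there is exactly one.
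\end{remark}

In terms of marginals, Theorem~\ref{theo:main} reads as follows.

\begin{corollary}\label{coro}
Under Condition~\ref{cond}, for every $j\in\mathbb N$, the law of $(x_1,\dots,x_j)$ under $P_N$ converges weakly to $\int_{\cM}\mu^{\otimes j}\,\Pi(d\mu)$.
\end{corollary}

\begin{proof}
As $P_N$ is exchangeable, a comparison of sampling with and without replacement shows that this law is within total variation distance $j^2/N$ of $\int\mu^{\otimes j}\,\Pi_N(d\mu)$. The map $\mu\mapsto\mu^{\otimes j}$ is continuous, so the claim follows from Theorem~\ref{theo:main}~(i).
\end{proof}

\section{The Mean Field Limit for Point Vortices}\label{sec:vortex}

Let $\Sigma$ be a closed connected Riemannian surface of area one, with distance $\mathsf d$ and area measure $\mathsf{vol}$. Let $\mathsf G$ be the Green function of $-\Delta$ with mean zero. It is classical that
\begin{equation}\label{eq:green}
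\mathsf G(z,z')+\tfrac1{2\pi}\log\mathsf d(z,z')
\end{equation}
extends continuously to $\Sigma\times\Sigma$. Its restriction to the diagonal is the Robin function $\mathsf R$. As in \cite{Ner}, we allow random intensities, with a priori law $\rho\in\cP([-1,1])$. The canonical ensemble of $N$ vortices at inverse temperature $\beta$ is the probability measure proportional to
\begin{equation}\label{eq:vortex}
\exp\Big(-\frac\beta N\sum_{i<j}r_ir_j\mathsf G(z_i,z_j)-\frac{\beta}{2N}\sum_i r_i^2\,\mathsf R(z_i)\Big)\prod_{i}\mathsf{vol}(dz_i)\,\rho(dr_i).
\end{equation}

For identical vortices in a bounded planar domain with Dirichlet conditions, the minimizer is unique when $\beta>-8\pi$, see \cite{BL}. On closed surfaces this is false. Take $\rho=\delta_1$, and let $\lambda_1$ be the first nonzero eigenvalue of $-\Delta$. The second variation of $F$ at $\mathsf{vol}$ is $I+\beta(-\Delta)^{-1}$, so $\mathsf{vol}$ is not a minimizer if $\beta<-\lambda_1$. On a long flat torus we have $\lambda_1<8\pi$, and for $-8\pi<\beta<-\lambda_1$ every minimizer has a continuum of translates. The following result requires no knowledge of $\cM$.

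\begin{theorem}
Suppose that $|\beta|<8\pi$, or that $\beta>-8\pi$ and $\rho([0,1])=1$. Then all conclusions of Theorem~\ref{theo:main} and Corollary~\ref{coro} hold for the ensemble \eqref{eq:vortex}.
\end{theorem}

\begin{proof}
Take $E=\Sigma\times\operatorname{supp}\rho$, $\lambda=\mathsf{vol}\otimes\rho$, $W=\beta rr'\mathsf G(z,z')$ and $v=\beta r^2\mathsf R(z)/2$. The function $v$ is bounded. Since \eqref{eq:green} is bounded, $W$ is uniformly square integrable and
\[
e^{pW^-/2}\le C\,\mathsf d(z,z')^{-p|\beta|/(4\pi)}.
\]
If $|\beta|<8\pi$, we choose $p>1$ with $p|\beta|<8\pi$. The integral of the right hand side in $z'$ is then bounded uniformly in $z$. If $\beta\ge0$ and $\rho([0,1])=1$, then $W^-$ is bounded. In both cases Condition~\ref{cond} holds.
\end{proof}

For $\rho=\delta_1$ and $N\ge2$, the partition function is infinite when $\beta\le-8\pi$. Thus, for identical vortices, the theorem covers every temperature at which the ensemble exists.

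\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Condition~\ref{cond} is in force throughout this section. The theorem is trivial if $\lambda$ is a point mass, and we exclude this case. By a \emph{partition} we mean a finite Borel partition of $E$ into sets of positive $\lambda$-measure, which we call cells. The first three subsections provide a priori estimates. The next two reduce the problem to finite dimensions, and the last two complete the proof.

\subsection{Stability and the Set of Minimizers}

By the convexity of the exponential function,
\begin{equation}\label{eq:stab}
\int\exp\Big(\frac pN\sum_{i<j}W^-(x_i,x_j)\Big)d\lambda^{\otimes N}
\le\frac1N\sum_i\int\prod_{j\ne i}e^{pW^-(x_i,x_j)/2}\,d\lambda^{\otimes N}\le A^N.
\end{equation}
Hence $0<Z_N<\infty$. For every Borel set $\Gamma\subset E^N$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_\Gamma e^{-H_N}d\lambda^{\otimes N}\le CA^{N}\lambda^{\otimes N}(\Gamma)^{1-1/p}.
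\end{equation}

For $M\in(0,\infty]$, set $W_M:=(W\wedge M)\vee(-M)$, and let $F_M$ be the free energy associated with $W_M$. In particular, $F_\infty=F$.

\begin{lemma}\label{lem:min}
The functions $F_M$ are well defined, $F^*$ is finite and $\cM\neq\varnothing$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] If $M_j\in(0,\infty]$, $M_j\to\infty$ and $\limsup_jF_{M_j}(\mu_j)\le F^*$, then a subsequence of $(\mu_j)$ converges setwise to an element of $\cM$.
\item[\textup{(ii)}] There is a constant $B\ge1$ such that every $\mu\in\cM$ has a density $f$ with $1/B\le f\le B$ for which $\log f+W\mu$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The entropy inequality yields
\begin{equation}\label{eq:entropy}
\tfrac p2\,W^-\mu(x)\le\Ent(\mu)+\log A,\qquad x\in E.
\end{equation}
Thus $F_M$ is well defined and $F_M\ge(1-1/p)\Ent-\log A$. As $F(\lambda)<\infty$, the number $F^*$ is finite.

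(i). The entropies of the $\mu_j$ are eventually bounded, so their densities $f_j$ are uniformly integrable. Along a subsequence, $f_j\to f$ weakly in $L^1(\lambda)$, and $\mu:=f\lambda$ satisfies $\Ent(\mu)\le\liminf_j\Ent(\mu_j)$. The products $f_j\otimes f_j$ also have bounded entropy, and their integrals over rectangles converge. Hence they converge weakly in $L^1(\lambda\otimes\lambda)$ to $f\otimes f$.

Fix $M<\infty$ and put $R_M:=(W^--M)^+$. For $M_j\ge M$ we have $W_{M_j}\ge W_M-R_M$. For $b>0$,
\[
R_M(\mu_j,\mu_j)\le b^2R_M(\lambda,\lambda)+2\mu_j(f_j>b)\sup_xW^-\mu_j(x).
\]
By \eqref{eq:entropy} and uniform integrability, this tends to zero uniformly in $j$ if we let first $M\to\infty$ and then $b\to\infty$. Furthermore, $W_M(\mu_j,\mu_j)\to W_M(\mu,\mu)$ as $j\to\infty$, and $W_M(\mu,\mu)\to W(\mu,\mu)$ as $M\to\infty$. Therefore $F(\mu)\le\liminf_jF_{M_j}(\mu_j)\le F^*$, which proves (i). The case $M_j=\infty$ shows that $\cM\ne\varnothing$.

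(ii). Let $\mu\in\cM$ and $h:=W\mu$. The constants in this paragraph do not depend on $\mu$. We have $\Ent(\mu)\le C$, and so $h\ge-C$ by \eqref{eq:entropy}. By symmetry, $\int|h|\,d\lambda\le\sqrt A$. Jensen's inequality now shows that $\nu:=e^{-h}\lambda/\int e^{-h}d\lambda$ has a density bounded by $C$. In particular, $\Ent(\nu)$, $W(\mu,\nu)$ and $W(\nu,\nu)$ are finite. We compare $\mu$ with $(1-t)\mu+t\nu$, use the convexity of the entropy and let $t\downarrow0$. This gives
\[
0\le\Ent(\nu)-\Ent(\mu)+\int h\,d\nu-\int h\,d\mu=-\Ent(\mu\,|\,\nu).
\]
Hence $\mu=\nu$. It follows that $|h|\le C\sqrt A$, which also bounds the density from below.
\end{proof}

\subsection{A Lower Tail Estimate}

Let $X_1,\dots,X_N$ be independent $E$-valued random variables with laws $\nu_1,\dots,\nu_N$. For $D\ge1$, we call them a \emph{$D$-regular sample} if $\frac1N\sum_i\nu_i\le D\lambda$. For a symmetric kernel $R$ with $\sup_x\|R(x,\cdot)\|<\infty$, define
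\[
R_{ij}:=R(X_i,X_j)-R\nu_j(X_i)-R\nu_i(X_j)+R(\nu_i,\nu_j),\qquad U(R):=\frac1N\sum_{i<j}R_{ij}.
\]
The variables $R_{ij}$, $i<j$, are orthogonal, and $\bE[R_{ij}^2]\le \bE[R(X_i,X_j)^2]$. Thus, for a $D$-regular sample,
\begin{equation}\label{eq:var}
\bE\big[U(R)^2\big]=\frac1{N^2}\sum_{i<j}\bE\big[R_{ij}^2\big]\le D^2\|R\|^2.
\end{equation}

We use the following case of \cite[Theorem 3.1]{Pin}. If $\xi_j$ are finitely many independent, centered and bounded random vectors in a separable Hilbert space, then, for all $\tau,z\ge0$,
\begin{equation}\label{eq:pinelis}
\bP\Big(\Big\|\sum_j\xi_j\Big\|\ge z\Big)\le2\exp\Big(-\tau z+\sum_j\bE\big[e^{\tau\|\xi_j\|}-1-\tau\|\xi_j\|\big]\Big).
\end{equation}

In the next proposition, the rate $K$ is arbitrary, although $R^-$ has only one fixed exponential moment and $R^+$ need not have any.

\begin{proposition}\label{prop:tail}
For all $D,A',K\ge1$ there are constants $\varepsilon\in(0,1)$ and $C<\infty$ with the following property. If $R$ is a symmetric Borel kernel with
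\[
\sup_x\int\big(R(x,y)^2+e^{R^-(x,y)/2}\big)\lambda(dy)\le A',\qquad\|R\|^2\le\varepsilon,
\]
then every $D$-regular sample of size $N$ satisfies
\begin{equation}\label{eq:tail}
\bP\big(U(R)\le-t\big)\le Ce^{-Kt},\qquad0\le t\le N.
\end{equation}
\end{proposition}

\begin{proof}
After enlarging $C$, we may assume that $N\ge8K$ and $t\ge1$. We use the standard decoupling by random subsets, cf.\ \cite{dlPG}. For $S\subset\{1,\dots,N\}$, set
\[
U_S:=\frac2N\sum_{i\in S,\,j\notin S}R_{ij},\qquad\text{so that}\qquad U(R)=2^{-N}\sum_SU_S.
\]
In the first three steps, $S$ is fixed.

\smallskip
\emph{Step 1: Integrating out the variables in $S$.} Define the random function
\[
u(x):=\frac{2K}N\sum_{j\notin S}\big(R(x,X_j)-R\nu_j(x)\big).
\]
Then $KU_S=\sum_{i\in S}(u(X_i)-\int u\,d\nu_i)$. Using $\log z\le z-1$ and $e^{-u}-1+u\ge0$, we obtain
\[
\log\bE\big[e^{-KU_S}\,\big|\,X_j,\,j\notin S\big]\le\sum_{i\in S}\int(e^{-u}-1+u)\,d\nu_i\le ND\int(e^{-u}-1+u)\,d\lambda.
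\]
Put
\[
b:=\tfrac12D\sqrt{A'}+\log(DA'),\qquad J:=8K(b+3K),\qquad Y:=\int e^{-u}\1_{\{u<-J\}}\,d\lambda.
\]
On $\{u\ge-J\}$ we have $e^{-u}-1+u\le e^Ju^2$. Consequently,
\begin{equation}\label{eq:cond}
\log\bE\big[e^{-KU_S}\,\big|\,X_j,\,j\notin S\big]\le ND\big(e^J\|u\|^2+Y\big).
\end{equation}

\emph{Step 2: The attractive singularities.} Fix $x\in E$ and let $s:=N/(4K)\ge2$. By $D$-regularity,
\[
-su(x)\le\frac12\sum_{j=1}^NR^-(x,X_j)+\frac N2D\sqrt{A'}.
\]
The inequality of arithmetic and geometric means gives $\prod_j\bE[e^{R^-(x,X_j)/2}]\le(DA')^N$. Hence $\bE[e^{-su(x)}]\le e^{bN}$. Since $e^{-u}\1_{\{u<-J\}}\le e^{-su}e^{-sJ/2}$, integration in $x$ yields $\bE[Y]\le e^{-3KN}$. Therefore
\begin{equation}\label{eq:Y}
\bP(Y>1/N)\le Ne^{-3KN}\le e^{-2KN}.
\end{equation}

\emph{Step 3: The square integrable part.} We write $u=\frac1N\sum_{j\notin S}\xi_j$, where the vectors $\xi_j:=2K(R(\cdot,X_j)-R\nu_j)$ are independent and centered in $L^2(\lambda)$. They satisfy
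\[
\|\xi_j\|\le\Lambda:=4K\sqrt{A'},\qquad\sum_j\bE\big[\|\xi_j\|^2\big]\le4K^2DN\varepsilon.
\]
Set $L:=2De^J+2K$ and $\varepsilon:=(8LK^2De^{2L\Lambda})^{-1}$. For $r\in[0,1]$, we apply \eqref{eq:pinelis} with $z=Nr$ and $\tau=2Lr$. As $e^y-1-y\le y^2e^y/2$ for $y\ge0$, we get
\[
\bP(\|u\|\ge r)\le2\exp\big(-2LNr^2+8L^2K^2De^{2L\Lambda}\varepsilon Nr^2\big)=2e^{-LNr^2}.
\]
In particular, $\bP(\|u\|>1)\le2e^{-2KN}$. Since $L\ge2De^J$, integrating the tail bound also gives
\[
\bE\big[e^{NDe^J\|u\|^2}\1_{\{\|u\|\le1\}}\big]\le3.
\]
The event $\Gamma_S:=\{Y\le1/N,\ \|u\|\le1\}$ depends only on $(X_j)_{j\notin S}$. With \eqref{eq:cond} and \eqref{eq:Y}, we conclude that
\[
\bE\big[e^{-KU_S}\1_{\Gamma_S}\big]\le3e^D,\qquad\bP(\Gamma_S^c)\le3e^{-2KN}.
\]

\emph{Step 4: Conclusion.} As in \eqref{eq:var}, we have $\bE[U_S^2]\le4D^2$. The function $z\mapsto(1-t-z)^+$ is convex, and it is bounded both by $e^{K(1-t-z)}$ and by $|z|$. Thus
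\begin{align*}
\bP(U(R)\le-t)&\le\bE\big[(1-t-U(R))^+\big]\le\max_S\bE\big[(1-t-U_S)^+\big]\\
&\le\max_S\Big(e^{K(1-t)}\bE\big[e^{-KU_S}\1_{\Gamma_S}\big]+2D\,\bP(\Gamma_S^c)^{1/2}\Big)\le Ce^{-Kt},
\end{align*}
where the last inequality uses $t\le N$.
\end{proof}

For a partition $\cE$ and $M<\infty$, let $Q_{M,\cE}$ be the kernel obtained by averaging $W_M$ with respect to $\lambda\otimes\lambda$ over each product of two cells.

\begin{lemma}\label{lem:step}
Let $D,K,M_0\ge1$ and $\delta>0$, and let $\cE_0$ be a partition. There are a finite $M\ge M_0$ and a refinement $\cE$ of $\cE_0$ such that $R:=W-Q_{M,\cE}$ satisfies $\|R\|\le\delta$ and $|R\lambda|\le2\sqrt A$, and such that \eqref{eq:tail} holds, with one constant $C$, for all $D$-regular samples.
\end{lemma}

\begin{proof}
We split $R=R'+R''$, where $R':=W-W_M$ and $R'':=W_M-Q_{M,\cE}$. The kernel $R'$ satisfies the first hypothesis of Proposition~\ref{prop:tail} with $A'=A$, and $\|R'\|\to0$ as $M\to\infty$. We fix $M\ge M_0$ so large that $\|R'\|\le\delta/2$ and the proposition applies to $R'$ with rate $2K$.

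For every $\cE$ we have $|R''|\le2M$, so $R''$ satisfies the first hypothesis with $A'=4M^2+e^M$. By martingale convergence, a suitable refinement $\cE$ of $\cE_0$ makes $\|R''\|$ as small as we wish. (Null sets are merged with other cells inside the same cell of $\cE_0$.) We choose $\cE$ such that $\|R''\|\le\delta/2$ and the proposition applies to $R''$ with rate $2K$.

Now \eqref{eq:tail} follows from $U(R)=U(R')+U(R'')$. Finally, $|W\lambda|\le\sqrt A$, and $Q_{M,\cE}\lambda$ consists of cell averages of $W_M\lambda$, which is also bounded by $\sqrt A$.
\end{proof}

\subsection{Localization}

Given a partition $\{E_0,\dots,E_n\}$, we set
\[
\m(\mu):=(\mu(E_1),\dots,\mu(E_n))\in\bR^n,\qquad \mu\in\cP(E).
\]
For $m\in\bR^n$ we write $m_0:=1-m_1-\dots-m_n$.

\begin{lemma}\label{lem:loc}
Fix a partition $\cE_0=\{E_0,\dots,E_n\}$ and an open set $O\subset\bR^n$ that contains $\m(\cM)$. There is an $\eta>0$ such that
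\[
\int_{\{\m(L_N)\notin O\}}e^{-H_N}d\lambda^{\otimes N}\le Ce^{-N(F^*+\eta)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:min}~(i), there are $\eta\in(0,1)$ and $M_0\geq 1$ such that
\begin{equation}\label{eq:gap}
F_M(\mu)\ge F^*+5\eta\quad\text{whenever }M\ge M_0\text{ and }\m(\mu)\notin O.
\end{equation}
Choose $K\ge1$ with $A(2e^{-K\eta})^{1-1/p}\le e^{-F^*-1}$, and put $\delta:=\min(\eta,e^{-2K\sqrt A}/K)$. Let $M$, $\cE$, $Q:=Q_{M,\cE}$ and $R$ be given by Lemma~\ref{lem:step} with $D=1$. Under $\lambda^{\otimes N}$, the coordinates form a $1$-regular sample, and
\[
\frac1N\sum_{i<j}R(x_i,x_j)\ge U(R)-\sum_i|R\lambda(x_i)|-N\eta.
\]
Let $\Gamma$ be the event that $U(R)\le-N\eta$ or $\sum_i|R\lambda(x_i)|\ge N\eta$. We have
\[
\int e^{K|R\lambda|}d\lambda\le1+Ke^{2K\sqrt A}\delta\le2.
\]
Hence \eqref{eq:tail} and Chernoff's bound give $\lambda^{\otimes N}(\Gamma)\le C(2e^{-K\eta})^N$. By \eqref{eq:holder}, the event $\Gamma$ contributes at most $Ce^{-N(F^*+1)}$ to the integral.

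Outside $\Gamma$, we have $H_N\ge\frac N2Q(L_N,L_N)-3N\eta-C$. Fix the numbers of particles in the cells of $\cE$. Let $\mu$ be the measure that agrees with $L_N$ on these cells and has constant density on each of them. Then $\m(\mu)=\m(L_N)$ and $Q(L_N,L_N)=W_M(\mu,\mu)$, and the given occupation numbers have probability at most $e^{-N\Ent(\mu)}$. If $\m(L_N)\notin O$, they therefore contribute at most $Ce^{-N(F^*+2\eta)}$ outside $\Gamma$, by \eqref{eq:gap}. There are only polynomially many choices of occupation numbers, and the claim follows.
\end{proof}

\subsection{An Analytic Family of Constrained Equilibria}

With $B$ from Lemma~\ref{lem:min}, we define
\begin{equation}\label{eq:constants}
D:=2B,\quad q:=\frac{1+p}2,\quad C_*:=1+\log(DA)+2pD\sqrt A,\quad K:=1+q+\frac{pC_*}{p-q}.
\end{equation}
None of these constants depends on a partition. We apply Lemma~\ref{lem:step} with this $D$ and $K$, with $M_0=1$ and $\delta=1/(2D)$, and with a partition $\cE_0$ into two cells. The resulting partition $\cE=\{E_0,\dots,E_n\}$, where $n\ge1$, and the decomposition $W=Q+R$ stay fixed until the end of Section~\ref{sec:proof}.

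If $\varphi\in L^2(\lambda)$ has integral zero over each cell, then $Q(\varphi\lambda,\varphi\lambda)=0$, and hence
\begin{equation}\label{eq:small}
|W(\varphi\lambda,\varphi\lambda)|=|R(\varphi\lambda,\varphi\lambda)|\le\frac1{2D}\|\varphi\|^2.
\end{equation}

We call $\mu=f\lambda\in\cP(E)$ a \emph{constrained equilibrium} if, almost everywhere, $1/D\le f\le D$ and $\log f+W\mu$ is constant on each cell. By Lemma~\ref{lem:min}, every minimizer is a constrained equilibrium and the set $\cZ:=\m(\cM)$ is compact.

\begin{lemma}\label{lem:analytic}
There is an open set $O\subset\bR^n$ containing $\cZ$ such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] For every $m\in O$, there is exactly one constrained equilibrium $\mu_m=e^{g_m}\lambda$ with $\m(\mu_m)=m$. The map $m\mapsto g_m\in L^\infty(\lambda)$ is real analytic.
\item[\textup{(ii)}] The function $G(m):=F(\mu_m)-F^*$ is nonnegative and real analytic on $O$, with zero set $\cZ$. The map $m\mapsto\mu_m$ is a bijection from $\cZ$ onto $\cM$.
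\item[\textup{(iii)}] For $m\in\cZ$, the minimizer $\mu_m$ is nondegenerate if and only if $\nabla^2G(m)$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $f\lambda$ and $f'\lambda$ be constrained equilibria with the same cell masses, and put $\varphi:=f-f'$. By \eqref{eq:small},
\[
\frac1D\|\varphi\|^2\le\int\varphi\,(\log f-\log f')\,d\lambda=-W(\varphi\lambda,\varphi\lambda)\le\frac1{2D}\|\varphi\|^2.
\]
This proves uniqueness.

Let $\mathsf P$ be the operator that subtracts from a function its $\lambda$-average on each cell. By Condition~\ref{cond}, the map $\varphi\mapsto W(\varphi\lambda)$ is bounded from $L^2(\lambda)$ into $L^\infty(\lambda)$. Therefore
\[
\Psi(g):=\Big(\mathsf P\big(g+W(e^g\lambda)\big),\ \Big(\int_{E_\ell}e^g\,d\lambda\Big)_{\ell=0}^n\Big)
\]
defines a real analytic map from $L^\infty(\lambda)$ into $\mathsf PL^\infty(\lambda)\times\bR^{n+1}$. Let $\mu=e^g\lambda\in\cM$. The derivative of $\Psi$ at $g$ is
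\[
\Psi'(g)\varphi=\Big(\mathsf P\big(\varphi+W(\varphi\mu)\big),\ \Big(\int_{E_\ell}\varphi\,d\mu\Big)_{\ell=0}^n\Big).
\]

We first regard $\Psi'(g)$ as an operator from $L^2(\lambda)$ into $\mathsf PL^2(\lambda)\times\bR^{n+1}$. Without the term $W(\varphi\mu)$ it is an isomorphism, and that term is a Hilbert--Schmidt operator. Thus $\Psi'(g)$ is a Fredholm operator of index zero. By \eqref{eq:small},
\begin{equation}\label{eq:coercive}
\cQ_\mu(\varphi)\ge\frac12\int\varphi^2d\mu\qquad\text{if }\int_{E_\ell}\varphi\,d\mu=0\text{ for all }\ell.
\end{equation}
An element $\varphi$ of the kernel satisfies these constraints, and $\varphi+W(\varphi\mu)$ is constant on cells. Hence $\cQ_\mu(\varphi)=0$ and $\varphi=0$. So $\Psi'(g)$ is bijective between the $L^2$ spaces. As $W(\varphi\mu)$ is always bounded, bounded data have bounded preimages. By the open mapping theorem, $\Psi'(g)$ is an isomorphism between the $L^\infty$ spaces.

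The analytic inverse function theorem \cite[Section 4.5]{BT} now provides an analytic solution $g_m$ of $\Psi(g_m)=(0,(m_\ell)_{\ell=0}^n)$ for $m$ near $\m(\mu)$, with $g_{\m(\mu)}=g$. On a sufficiently small neighborhood we have $1/D\le e^{g_m}\le D$. Let $O$ be the union of these neighborhoods over $\mu\in\cM$. By uniqueness, the local solutions agree on overlaps.

(ii). The map $g\mapsto\int ge^gd\lambda+\frac12W(e^g\lambda,e^g\lambda)$ is analytic on $L^\infty(\lambda)$, so $G$ is analytic. Clearly $G\ge0$, and $G(m)=0$ if and only if $\mu_m\in\cM$. By uniqueness, every $\mu\in\cM$ equals $\mu_{\m(\mu)}$. This gives the remaining claims.

(iii). Let $m\in\cZ$, $\mu:=\mu_m$ and $\xi\in\bR^n$, and put $\varphi_\xi:=\partial_\xi g_m$. The function $g_m+W\mu$ is constant and the total mass does not depend on $m$. Differentiating twice, we therefore get $\partial_\xi^2G(m)=\cQ_\mu(\varphi_\xi)$.

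Differentiating the equation for $g_m$ shows that $\varphi_\xi+W(\varphi_\xi\mu)$ is constant on cells, that $\int\varphi_\xi\,d\mu=0$, and that $\int_{E_\ell}\varphi_\xi\,d\mu=\xi_\ell$ for $\ell\ge1$. Hence every $\varphi\in L^2(\mu)$ with mean zero has a unique decomposition $\varphi=\varphi_\xi+\varphi'$ in which $\varphi'$ has $\mu$-integral zero over each cell, and
\[
\cQ_\mu(\varphi)=\partial_\xi^2G(m)+\cQ_\mu(\varphi').
\]
The claim follows from \eqref{eq:coercive}.
\end{proof}

\subsection{Conditional Partition Functions}

For $m\in O$, put $\mu_m^\ell:=\mu_m(\,\cdot\,|E_\ell)$. Let $\cH_m\subset L^2(\mu_m)$ be the subspace of functions with $\mu_m$-integral zero over each cell. Let $T_m$ be the compression to $\cH_m$ of the operator $\varphi\mapsto W(\varphi\mu_m)$. The compression of $Q$ vanishes, so the Hilbert--Schmidt norm of $T_m$ is at most $D\|R\|\le1/2$. In terms of the eigenvalues $\kappa_j$ of $T_m$, the Carleman--Fredholm determinant is
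\[
{\det}_2(I+T_m):=\prod_j(1+\kappa_j)e^{-\kappa_j}\in(0,\infty).
\]
We define the positive function
\[
a(m):=\Big({\det}_2(I+T_m)\prod_{\ell=0}^nm_\ell\Big)^{-1/2}\exp\Big(\frac12\sum_{\ell=0}^nm_\ell W(\mu_m^\ell,\mu_m^\ell)-\int v\,d\mu_m\Big).
\]

\begin{proposition}\label{prop:local}
The function $a$ is continuous on $O$. For every bounded continuous function $\Phi\colon\cP(E)\to\bR$,
\[
\int_{\{\m(L_N)=m\}}\Phi(L_N)\,e^{-H_N}d\lambda^{\otimes N}=(2\pi N)^{-n/2}e^{-NF(\mu_m)}\big(a(m)\Phi(\mu_m)+o(1)\big)
\]
as $N\to\infty$, uniformly over the points $m\in N^{-1}\mathbb Z^n$ in any compact subset of $O$.
\end{proposition}

\begin{proof}
Denote the left hand side by $z_N(m)$. It suffices to show that
\begin{equation}\label{eq:seq}
(2\pi N)^{n/2}e^{NF(\mu_{m^N})}z_N(m^N)\to a(m)\Phi(\mu_m)
\end{equation}
whenever $m^N\in O\cap N^{-1}\mathbb Z^n$ and $m^N\to m\in O$. Indeed, the lattices become dense, so convergence along all such sequences implies that the limit is continuous and that the convergence is locally uniform. Continuity of $a$ is the case $\Phi=1$.

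\smallskip
\emph{Step 1: An exact formula.} Write $\mu:=\mu_{m^N}$ and $h:=W\mu$. The density of $\mu$ on $E_\ell$ is $c_\ell e^{-h}$ for some constant $c_\ell>0$, and therefore
\begin{equation}\label{eq:F}
F(\mu)=\sum_\ell m^N_\ell\log c_\ell-\tfrac12W(\mu,\mu).
\end{equation}
Let $X=(X_1,\dots,X_N)$ have independent components with laws $\nu_i$, where exactly $Nm^N_\ell$ of the $\nu_i$ equal $\mu(\,\cdot\,|E_\ell)$. Then $\frac1N\sum_i\nu_i=\mu$, so the sample is $D$-regular. Each $X_i$ lies in a deterministic cell. Hence $U(Q)=0$, and $U_N:=U(W)$ coincides with $U(R)$. Expanding the definition of $U(W)$, we find that
\begin{equation}\label{eq:hoeffding}
H_N(X)-\sum_ih(X_i)=U_N-\frac N2W(\mu,\mu)-V_N,
\end{equation}
where
\[
V_N:=\frac1N\sum_i\Big(W\nu_i(X_i)-\frac12W(\nu_i,\nu_i)-v(X_i)\Big).
\]
On $E_\ell$ we have $d\lambda=(m_\ell^N/c_\ell)\,e^{h}\,d\mu(\,\cdot\,|E_\ell)$. By symmetry in the particles, \eqref{eq:F} and \eqref{eq:hoeffding},
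\begin{equation}\label{eq:exact}
z_N(m^N)=\mathsf p_N\,e^{-NF(\mu)}\,\bE\big[\Phi(L_N(X))\,e^{V_N-U_N}\big],\qquad\mathsf p_N:=N!\prod_{\ell=0}^n\frac{(m_\ell^N)^{Nm_\ell^N}}{(Nm^N_\ell)!}.
\end{equation}

Stirling's formula gives $(2\pi N)^{n/2}\mathsf p_N\to\prod_\ell m_\ell^{-1/2}$. The densities of the $\nu_i$ are bounded uniformly in $i$ and $N$, and hence so are the summands of $V_N$. Moreover, $g_{m^N}\to g_m$ in $L^\infty(\lambda)$. By Chebyshev's inequality, we have, in probability,
\begin{equation}\label{eq:lln}
L_N(X)\to\mu_m,\qquad V_N\to\frac12\sum_\ell m_\ell W(\mu_m^\ell,\mu_m^\ell)-\int v\,d\mu_m.
\end{equation}

\emph{Step 2: Convergence in law of $U_N$.} We use the classical approximation argument for degenerate $U$-statistics. Let $Q'$ be a symmetric kernel that is constant on products of cells of a refinement of $\cE$. Let $T'$ be its compression to $\cH_m$, with eigenvalues $\kappa_j'$. With $Y_N:=N^{-1/2}\sum_i(\delta_{X_i}-\nu_i)$, we have
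\[
U(Q')=\frac12Q'(Y_N,Y_N)-\frac1{2N}\sum_iQ'(\delta_{X_i}-\nu_i,\delta_{X_i}-\nu_i).
\]
By the multivariate central limit theorem, the integrals against $Y_N$ of finitely many bounded functions converge jointly to centered Gaussian variables. Their covariances are the inner products of the projections of these functions onto $\cH_m$. The last term converges in probability to $\frac12\operatorname{tr}T'$. Hence $U(Q')$ converges in law to $\frac12\sum_j\kappa_j'(\zeta_j^2-1)$, where the $\zeta_j$ are independent standard Gaussian variables.

Now let $Q'\to W$ in $L^2(\lambda\otimes\lambda)$. By \eqref{eq:var}, $U(Q')\to U_N$ in $L^2$, uniformly in $N$. Furthermore, $T'\to T_m$ in Hilbert--Schmidt norm, so the associated elements of the second Wiener chaos over $\cH_m$ converge in $L^2$. We conclude that $U_N$ converges in law to
\[
U_\infty:=\frac12\sum_j\kappa_j(\zeta_j^2-1),\qquad\text{and}\qquad\bE\big[e^{-U_\infty}\big]={\det}_2(I+T_m)^{-1/2}.
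\]

\emph{Step 3: Uniform integrability.} As $|h|\le D\sqrt A$, the identity \eqref{eq:hoeffding} yields
\[
-U_N\le\frac1N\sum_{i<j}W^-(X_i,X_j)+2D\sqrt A\,N+C.
\]
Every symmetric Borel function $\Theta\ge0$ on $E^N$ satisfies
\[
\bE[\Theta(X)]\le\mathsf p_N^{-1}\int\Theta\,d\mu^{\otimes N}\le CN^{n/2}D^N\int\Theta\,d\lambda^{\otimes N}.
\]
With \eqref{eq:stab} and \eqref{eq:constants}, we get $\bE[e^{-pU_N}]\le Ce^{C_*N}$. By the choice of $\cE$, the estimate \eqref{eq:tail} holds for $U_N=U(R)$. We use it directly on $\{U_N>-N\}$, and together with H\"older's inequality on the complement. This gives
\[
\bE\big[e^{-qU_N}\big]\le1+C\int_0^Nqe^{(q-K)t}\,dt+\big(Ce^{C_*N}\big)^{q/p}\big(Ce^{-KN}\big)^{(p-q)/p}.
\]
By the definition of $K$, the right hand side is bounded in $N$. Since $q>1$, the variables $e^{-U_N}$ are uniformly integrable. Now \eqref{eq:seq} follows from \eqref{eq:exact}, \eqref{eq:lln} and Step~2.
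\end{proof}

\subsection{Proof of Theorem \ref{theo:main} (i) and (ii)}

Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ on a neighborhood of $\cZ$. For $\phi\in C(O)$, set
\[
I_N(\phi):=\int\chi\phi\,e^{-NG}\,dm,\qquad S_N(\phi):=N^{-n}\sum_{m\in O\cap N^{-1}\mathbb Z^n}\chi(m)\phi(m)e^{-NG(m)}.
\]
By Lemma~\ref{lem:analytic}~(ii) and Theorem~\ref{theo:laplace} in the appendix, there are $c_0>0$, a rational $\gamma\le n/2$, an integer $k\ge0$ and a probability measure $\varrho$ on $\cZ$ such that
\begin{equation}\label{eq:I}
I_N(1)\sim c_0N^{-\gamma}(\log N)^k,\qquad\frac{I_N(\phi)}{I_N(1)}\to\int\phi\,d\varrho.
\end{equation}

We claim that
\begin{equation}\label{eq:riemann}
S_N(\phi)=I_N(\phi)+o(I_N(1)).
\end{equation}
Write $S_N(\phi)$ as an integral in which $m$ is replaced by the nearest lattice point $[m]$. Let $\epsilon\in(0,1)$. The gradient of $G$ vanishes on the compact set $\cZ$. Hence there is an $r>0$ such that $\chi=1$ and $|\nabla G|\le\epsilon$ within distance $2r$ of $\cZ$. For large $N$ and $m$ within distance $r$ of $\cZ$, we then have
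\[
N|G([m])-G(m)|\le\epsilon\sqrt n,\qquad|\phi([m])-\phi(m)|\le\epsilon.
\]
These points contribute at most $C\epsilon I_N(1)$ to $|S_N(\phi)-I_N(\phi)|$, where $C$ does not depend on $\epsilon$. The contribution of the other points is exponentially small in $N$, because $G$ is bounded away from zero on the part of $\operatorname{supp}\chi$ at distance at least $r/2$ from $\cZ$. In view of \eqref{eq:I}, this proves \eqref{eq:riemann}.

Let $\Phi$ be bounded and continuous on $\cP(E)$, and put $\phi(m):=a(m)\Phi(\mu_m)$. This function is continuous on $O$. We apply Lemma~\ref{lem:loc} to the interior of $\{\chi=1\}$, and Proposition~\ref{prop:local} on $\operatorname{supp}\chi$. This gives
\[
Z_Ne^{NF^*}\int\Phi\,d\Pi_N=\Big(\frac N{2\pi}\Big)^{n/2}\big(S_N(\phi)+o(S_N(1))\big)+r_N,\qquad |r_N|\le Ce^{-\eta N}.
\]
By \eqref{eq:I} and \eqref{eq:riemann}, with $\theta:=n/2-\gamma\ge0$, we obtain
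\[
\frac{Z_Ne^{NF^*}}{N^\theta(\log N)^k}\int\Phi\,d\Pi_N\to\frac{c_0}{(2\pi)^{n/2}}\int_\cZ a(m)\Phi(\mu_m)\,\varrho(dm).
\]
As $a>0$, the case $\Phi=1$ is part (ii). Dividing by it, we see that $\Pi_N\to\Pi$, where
\begin{equation}\label{eq:limit}
\Pi=\frac{\int_\cZ\delta_{\mu_m}\,a(m)\,\varrho(dm)}{\int_\cZ a(m)\,\varrho(dm)}.
\end{equation}
By Lemma~\ref{lem:analytic}, this measure is concentrated on the compact set $\cM$. Part (i) is proved. \qed

\subsection{Proof of Theorem \ref{theo:main} (iii)}

Let $m\in\cZ$ be such that $\mu_m$ is nondegenerate. By Lemma~\ref{lem:analytic}~(iii), $m$ is an isolated zero of $G$, and the integral of $e^{-NG}$ over a small ball around $m$ is asymptotic to
\begin{equation}\label{eq:gauss}
(2\pi/N)^{n/2}\big(\det\nabla^2G(m)\big)^{-1/2}.
\end{equation}
If all minimizers are nondegenerate, the compact set $\cZ$ is therefore finite, $\gamma=n/2$, $k=0$ and $\varrho$ charges every point of $\cZ$. The first claim follows from \eqref{eq:limit}.

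Suppose now that some minimizer is degenerate. We choose orthonormal coordinates $(y_1,y')$ centered at the corresponding point of $\cZ$, such that the first axis lies in the kernel of $\nabla^2G$. As $G\ge0$, the coefficient of $y_1^3$ in the Taylor expansion of $G$ vanishes. Near the origin, we thus have
\[
G\le C\big(|y'|^2+y_1^2|y'|+y_1^4\big)\le C\big(|y'|^2+y_1^4\big).
\]
It follows that $I_N(1)\ge N^{-(n-1)/2-1/4}/C$, and hence $\theta\ge1/4$. In particular, \eqref{eq:gauss} is of order $o(I_N(1))$. So $\varrho(\{m\})=0$, and thus $\Pi(\{\mu_m\})=0$, whenever $\mu_m$ is nondegenerate. \qed

\section{Proof of Theorem \ref{theo:counter}}\label{sec:counter}

We perturb the Curie--Weiss model by a sequence of narrow spikes that favor its two phases in turn. Let $E:=\{-1,1\}\times[0,1]^{\mathbb N}$, with points $x=(s,u)$, and let $\lambda$ be the product of the uniform distributions. For numbers $S_k>0$ and integers $M_k\ge2$ to be chosen, set
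\[
\sigma_k:=(-1)^k,\qquad\varepsilon_k:=\sqrt{S_k/M_k},\qquad b_k:=\varepsilon_kM_k=\sqrt{S_kM_k}.
\]
We say that $x$ and $x'$ \emph{meet at level $k$} if $\lfloor M_ku_k\rfloor=\lfloor M_ku_k'\rfloor$. For fixed $x$, this event has $\lambda$-probability at most $1/M_k$. Define
\[
w_k(x,x'):=\varepsilon_k\1_{\{s=s'=\sigma_k\}}\big(M_k\1_{\{x,\,x'\text{ meet at level }k\}}-1\big),\qquad W^{(k)}:=-2ss'+\sum_{j=1}^kw_j.
\]
Let $H_N^{(k)}$ and $P_N^{(k)}$ be the Hamiltonian and the Gibbs measure for $W^{(k)}$ and $v=0$.

\smallskip
\emph{Step 1: Finitely many spikes.} Under $P_N^{(0)}$, the spins $s_i$ follow the Curie--Weiss model at inverse temperature $2$. Their mean $\bar s$ converges in law to $\frac12(\delta_r+\delta_{-r})$, where $r\in(0,1)$ solves $r=\tanh(2r)$.

Fix the spins and a level $j$, and suppose that exactly $n\ge1$ spins equal $\sigma_j$. Let $\chi^2_n$ be Pearson's statistic for the $n$ corresponding variables $\lfloor M_ju_j\rfloor$, which are independent and uniform on $M_j$ values. A direct computation gives
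\[
\frac1N\sum_{i<i'}w_j(x_i,x_{i'})=\frac{\varepsilon_jn}{2N}\big(\chi_n^2-(M_j-1)\big).
\]
This quantity is bounded below by $-b_j$. As $n\to\infty$, the law of $\chi_n^2$ converges to the chi-square law with $M_j-1$ degrees of freedom. Consequently, if $n/N\to\alpha>0$, the conditional expectation of $\exp(-\frac1N\sum_{i<i'}w_j(x_i,x_{i'}))$ under $\lambda^{\otimes N}$ converges to $e^{\ell_j(\alpha)}$, where
\[
\ell_j(\alpha):=\frac{M_j-1}2\big(\alpha\varepsilon_j-\log(1+\alpha\varepsilon_j)\big).
\]

These conditional expectations are bounded uniformly in $N$ and in the spins, and different levels are independent. Hence, under $P_N^{(k)}$, the law of $\bar s$ converges to a law on $\{-r,r\}$ for which the logarithm of the odds in favor of $r$ is
\[
\sum_{j=1}^k\sigma_j\Delta_j,\qquad\Delta_j:=\ell_j\Big(\frac{1+r}2\Big)-\ell_j\Big(\frac{1-r}2\Big)\ge0.
\]
For fixed $S_j$, we have $\Delta_j\to rS_j/4$ as $M_j\to\infty$.

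\smallskip
\emph{Step 2: Choice of the parameters.} We choose $S_k,M_k,N_k$ and $\delta_k$ recursively, starting from $N_0=\delta_0=1$. At stage $k$, first take $S_k$ with $rS_k/4>2+\sum_{j<k}\Delta_j$. Then take $M_k$ so large that
\begin{equation}\label{eq:choice}
\Delta_k\ge2+\sum_{j<k}\Delta_j,\qquad b_k\ge3+\sum_{j<k}b_j,\qquad\frac{\psi(2b_k)}{M_k}\le2^{-k},\qquad\varepsilon_k+\frac1{M_k}\le2^{-k}\delta_{k-1}.
\end{equation}
The third requirement can be met because $\psi(2b_k)/M_k=S_k\psi(2b_k)/b_k^2$ and $b_k\to\infty$ as $M_k\to\infty$. By Step~1, exchangeability and $\tanh1>3/4$, there is an $N_k>N_{k-1}$ such that
\begin{equation}\label{eq:sign}
\sigma_k\int s_1\,dP^{(k)}_{N_k}>\frac{3r}4.
\end{equation}
Finally, choose $\delta_k\in(0,\delta_{k-1}]$ so small that, for $N=N_k$,
\begin{equation}\label{eq:delta}
2N^2e^{3N}\delta_k\le\frac r8\int e^{-H_N^{(k)}}d\lambda^{\otimes N}.
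\end{equation}

\emph{Step 3: Conclusion.} Set $W(x,x'):=\lim_kW^{(k)}(x,x')$ if $x$ and $x'$ meet at only finitely many levels, and $W(x,x'):=0$ otherwise. For every $x$, the second case occurs on a $\lambda$-null set, by the Borel--Cantelli lemma. As $\sum_k\varepsilon_k\le1$, the kernels $W$ and $W^{(k)}$ are bounded below by $-3$.

If $x$ and $x'$ meet at no level, then $|W(x,x')|\le3$. If $k$ is the last level at which they meet, then $|W(x,x')|\le3+\sum_{j\le k}b_j\le2b_k$. By \eqref{eq:choice},
\[
\sup_x\int\psi(|W(x,x')|)\,\lambda(dx')\le\psi(3)+\sum_k\frac{\psi(2b_k)}{M_k}\le\psi(3)+1.
\]

Let $N=N_k$. We have $\sum_{j>k}(\varepsilon_j+1/M_j)\le\delta_k$. Outside an event of $\lambda^{\otimes N}$-probability at most $N^2\delta_k$, no two particles meet at a level $j>k$, and then $|H_N-H_N^{(k)}|\le N\delta_k$. Both Hamiltonians are bounded below by $-3N$. Therefore
\[
\int\big|e^{-H_N}-e^{-H_N^{(k)}}\big|\,d\lambda^{\otimes N}\le2N^2e^{3N}\delta_k.
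\]
By \eqref{eq:delta}, the densities of $P_N$ and $P_N^{(k)}$ are at $L^1$-distance at most $r/4$. With \eqref{eq:sign}, we arrive at
\[
(-1)^k\int s_1\,dP_{N_k}>\frac r2\qquad\text{for all }k\geq 1.
\]
The spin is a continuous function on $E$, so the one-particle marginals do not converge. They are the barycenters of the measures $\Pi_N$, and hence these do not converge either. \qed

\appendix
\section{Laplace Integrals with Analytic Phase}

We rely on the following consequence of the resolution of singularities, see \cite[Chapter 7]{AGV}. Let $G\ge0$ be real analytic and not identically zero near a point $m\in\bR^n$ with $G(m)=0$. Then, for every smooth function $\phi$ supported in a sufficiently small neighborhood of $m$, there is an asymptotic expansion
\begin{equation}\label{eq:expansion}
\int\phi\,e^{-NG}\,dm'\ \sim\ \sum_{\alpha}\sum_{j=0}^{n-1}c_{\alpha,j}(\phi)\,N^{-\alpha}(\log N)^j,\qquad N\to\infty.
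\end{equation}
Here $\alpha$ runs through finitely many increasing arithmetic progressions of positive rational numbers. The neighborhood and the progressions do not depend on $\phi$. The global form used above is also well known, cf.\ \cite{Wat}, and we include its short derivation.

\begin{theorem}\label{theo:laplace}
Let $n\ge1$, let $O\subset\bR^n$ be open, and let $G\colon O\to[0,\infty)$ be real analytic with a nonempty compact zero set $\cZ$. Let $\chi\in C_c^\infty(O)$ be nonnegative and equal to one near $\cZ$, and set $I_N(\phi):=\int\chi\phi\,e^{-NG}dm$. There are $c_0>0$, a rational $\gamma\in(0,n/2]$, an integer $k\ge0$ and a probability measure $\varrho$ on $\cZ$ such that \eqref{eq:I} holds for all $\phi\in C(O)$.
\end{theorem}

\begin{proof}
The function $G$ does not vanish on any nonempty open set. Otherwise it would vanish on a connected component of $O$, and no such component is contained in a compact subset of $O$.

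We cover $\cZ$ by finitely many neighborhoods on which \eqref{eq:expansion} holds, and use a smooth partition of unity. The part of the integral away from $\cZ$ is exponentially small. Hence, for smooth $\phi$, the integral $I_N(\phi)$ has an expansion of the form \eqref{eq:expansion}.

Near a point of $\cZ$, the function $G$ grows at most quadratically, so $I_N(1)\ge N^{-n/2}/C$. The expansion of $I_N(1)$ therefore has a leading nonzero term $c_0N^{-\gamma}(\log N)^k$, with $c_0>0$ and $\gamma\le n/2$. Moreover,
\[
|I_N(\phi)|\le I_N(1)\max_{\operatorname{supp}\chi}|\phi|.
\]
Thus the expansion of $I_N(\phi)$ contains no term of larger order, and $I_N(\phi)/I_N(1)$ converges for smooth $\phi$. By the same bound and uniform approximation, it converges for every continuous $\phi$. The limit is integration against a probability measure $\varrho$ on $\operatorname{supp}\chi$. If $\phi$ vanishes near $\cZ$, then $I_N(\phi)$ is exponentially small. Hence $\varrho(\cZ)=1$.
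\end{proof}

\end{document}
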